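\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{quest}[rem]{Question}

\title{Quotients of Hilbert space\\ that are not biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We answer a question of Petrunin by exhibiting compact simply connected
Riemannian manifolds which are quotients of Hilbert space, but not quotients
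of compact Lie groups with bi-invariant metrics. The obstruction is that closed
geodesics are dense in the base of every Riemannian submersion from such a group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare two classes of compact Riemannian manifolds of
non-negative curvature. We call a Riemannian manifold a \emph{biquotient} if it
is isometric to the quotient of a compact Lie group with a bi-invariant metric
by a group of isometries. We call it a \emph{Hilbert quotient} if it is
isometric to the quotient of the separable real Hilbert space by a group of
isometries. Both notions refer to the metric, not just to the underlying
manifold.

Every biquotient is a Hilbert quotient. This follows from the work of Terng and
Thorbergsson on the parallel transport map \cite[Section~4]{TT}, and also from a
limiting argument due to Lytchak (see \cite{LPZ,Pe}). Hilbert quotients are of
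interest in comparison geometry, since they satisfy all the tree comparisons of
Lebedeva, Petrunin and Zolotov~\cite{LPZ}.

Petrunin has asked whether the converse holds \cite[Problem~3]{Pe}: is every
compact simply connected Hilbert quotient a biquotient? He asks the same, more
generally, for bases of Riemannian submersions from Hilbert space. The answer to
both questions is negative, already on the $3$-sphere:

\begin{thm}\label{firstthm}
Every compact simply connected homogeneous space of dimension at least $3$
carries a metric with the following properties.
\begin{itemize}
\item It is a Hilbert quotient, and the quotient map is a Riemannian submersion.
\item It is not the base of any Riemannian submersion from a compact Lie group
with a bi-invariant metric. In particular, it is not a biquotient.
\end{itemize}
On $\bS^n$, $n\geq3$, there are such metrics arbitrarily $C^\infty$-close to the
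round one.
\end{thm}

The simplest example can be written down at once. Let $g$ be the round metric on
$\bS^3\subset\C^2$, and let $X$ be the Killing field
$X(z_1,z_2)=(i\alpha z_1,i\beta z_2)$, where $\alpha/\beta$ is irrational. Then
\[ g_X=g-\frac{g(X,\cdot)^2}{1+|X|^2} \]
has the properties stated in Theorem~\ref{firstthm}.

The difficulty is to exclude all presentations of such a metric at once. The
dimension of the compact group is not bounded in advance, and the fibers of a
Riemannian submersion need not be orbits. We therefore look for an intrinsic
property of the base. We say that \emph{closed geodesics are dense} in a
Riemannian manifold $R$ if their velocity vectors form a dense subset of $TR$.

\begin{thm}\label{secondthm}
Let $G$ be a compact Lie group with a bi-invariant metric, and let $P:G\to R$ be
a Riemannian submersion. Then closed geodesics are dense in $R$.
\end{thm}

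For $G$ itself and for compact symmetric spaces this is classical, since every
geodesic lies in a flat torus. In general, a geodesic of $R$ need not lie in a
flat, and closed geodesics of $R$ need not lift to closed horizontal geodesics.
The geodesic flows of biquotients have been studied from the point of view of
integrability by Paternain and Spatzier~\cite{PS} and by Bolsinov and
Jovanovi\'c~\cite{BJ}. As in those papers, the starting point is Thimm's
method~\cite{Th}; we use it in the form of the torus action of Guillemin and
Sternberg~\cite{GS}. The additional points are that a suitable subtorus
preserves horizontality, even if $P$ does not come from a group action, and
that the frequencies of the resulting motion in $TR$ fill an open set.

Our examples are Cheeger deformations~\cite{Ch} along abelian groups of
isometries which need not be closed. Given commuting Killing fields
$X=(X_1,\ldots,X_k)$ on a Riemannian manifold $M$, we denote by $M_X$ the same
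manifold with the metric whose norm on covectors is
\begin{equation}\label{cometric}
|p|_X^2=|p|^2+\sum_{i=1}^k p(X_i)^2 .
\end{equation}
For these deformations, Theorem~\ref{secondthm} provides the only obstruction:

\begin{thm}\label{thirdthm}
Let $M=K/L$ be a normal homogeneous space, where the compact connected
semisimple Lie group $K$ acts almost effectively. Let $X=(X_1,\ldots,X_k)$ be a
basis of an abelian subalgebra $\fa$ of the Lie algebra of $K$. Then $M_X$ is a
Hilbert quotient, and the following are equivalent:
\begin{enumerate}
\item $M_X$ is a biquotient;
\item $M_X$ is the base of a Riemannian submersion from a compact Lie group with
a bi-invariant metric;
\item closed geodesics are dense in $M_X$;
\item the subgroup $\exp\fa$ is closed in $K$.
\end{enumerate}
\end{thm}

Destroying closed geodesics by means of an irrational rotation is an idea of
Katok, who used it for Finsler metrics \cite{Ka,Zi}. Riemannian metrics whose
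closed geodesics are not dense go back to Weinstein~\cite{We}.

The manifolds $M_X$ are quotients of $K\times\R^k$, so the compactness of the
group in Petrunin's question is essential for our answer. Our last result
describes what can be gained by dropping it.

\begin{thm}\label{fourththm}
Let $R$ be a compact simply connected Riemannian manifold. Assume that $R$ is the
quotient of a possibly non-compact Lie group with a bi-invariant metric by a
group of isometries. Then $R=M_X$ for some biquotient $M$ and commuting Killing
fields $X$. The metric of $R$ is a $C^\infty$-limit of biquotient metrics, and
$R$ is itself a biquotient if its isometry group has rank at most~$1$.
\end{thm}

Thus no counterexample of dimension $2$ arises from a group action on a
finite-dimensional Lie group with a bi-invariant metric. We do not decide
Petrunin's question for surfaces, nor the following modification of it.

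\begin{quest}
Is every compact simply connected base of a Riemannian submersion from Hilbert
space a quotient of a possibly non-compact Lie group with a bi-invariant metric?
\end{quest}

The paper is arranged as follows. Section~\ref{secprel} recalls the necessary
facts on quotients, Cheeger deformations and the parallel transport map. In
Section~\ref{secex} we present the manifolds $M_X$ as Hilbert quotients and
locate their closed geodesics. Section~\ref{secmain} contains the proof of
Theorem~\ref{secondthm}, together with an extension to strata of singular orbit
spaces. Non-compact groups are treated in Section~\ref{secnoncpt}. The remaining
statements are deduced in Section~\ref{secend}.

\emph{Throughout, Riemannian manifolds are complete and connected, and Riemannian
submersions are smooth.} Nothing is gained by admitting disconnected compact
groups as total spaces, since one can restrict to the identity component.

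\section{Preliminaries}\label{secprel}

\subsection{Quotients which are manifolds}
A group of isometries and its closure define the same quotient metric space, so
we may always assume that the group is closed. We do not assume that it acts
freely. The following standard observation shows that this does not matter.

\begin{lem}\label{smooth}
Let $\Gamma$ be a closed group of isometries of a finite-dimensional Riemannian
manifold $N$. If $N/\Gamma$ is isometric to a Riemannian manifold $R$, then the
projection $N\to R$ is a Riemannian submersion.
\end{lem}

\begin{proof}
Let $\nu_x$ be the normal space to the orbit through $x\in N$. The tangent cone
of $N/\Gamma$ at the image of $x$ is $\nu_x/\Gamma_x$, and by assumption it is a
Euclidean space. Hence for every $v\in\nu_x$ there is $w\in\nu_x$ with $|w|=|v|$
whose distance from the orbit $\Gamma_x\cdot v$ is $2|v|$. This forces
$\gamma v=-w$ for all $\gamma\in\Gamma_x$, so $v$ is fixed. Thus all slice
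representations are trivial. By the slice theorem, $N/\Gamma$ is a smooth
Riemannian manifold and $N\to N/\Gamma$ is a Riemannian submersion. The isometry
$N/\Gamma\to R$ is smooth by the theorem of Myers and Steenrod.
\end{proof}

\subsection{Cheeger deformations}
Recall that a submersion is Riemannian if and only if the pull-back of covectors
preserves their norms. Let $X=(X_1,\ldots,X_k)$ be commuting Killing fields on
$M$. For $s\in\R^k$ we write $s\cdot X=\sum s_iX_i$, and we denote by
$\exp(s\cdot X)$ the time-one map of this field.

\begin{lem}\label{cheeger}
\begin{enumerate}
\item Let $\R^k$ act on the Riemannian product $M\times\R^k$ by
$s\cdot(x,y)=(\exp(s\cdot X)x,\,y+s)$. Then the quotient is $M_X$.
\item Let $M=G/H$ be a biquotient, and let a torus $T$ act isometrically on $G$,
commuting with $H$. If $X_1,\ldots,X_k$ are induced by elements which span
$\Lie(T)$, then $M_X$ is a biquotient.
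\end{enumerate}
\end{lem}

\begin{proof}
(1) The orbits are the fibers of the submersion
$(x,y)\mapsto\exp(-y\cdot X)x$. At $(x,0)$, a covector $p\in T_x^*M$ pulls back
to $(p,-p(X_1),\ldots,-p(X_k))$, whose norm is $|p|_X$. Every orbit meets
$M\times\{0\}$ and the action is isometric, so the submersion is Riemannian.

(2) The quadratic form $\xi\mapsto\sum\xi(X_i)^2$ on $\Lie(T)^*$ is positive
definite, hence dual to a bi-invariant metric on $T$. The same computation,
applied to $(x,t)\mapsto t^{-1}x$, gives $M_X=(M\times T)/T$. Therefore $M_X$ is
the quotient of the compact group $G\times T$ by an isometric action of
$H\times T$.
\end{proof}

\subsection{The parallel transport map}\label{transport}
We follow \cite[Section~4]{TT}. Let $K$ be a compact connected Lie group with a
bi-invariant metric and Lie algebra $\fk$, and consider the Hilbert space
$V=L^2([0,1],\fk)$. For $u\in V$, let $E_u:[0,1]\to K$ be the solution of
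$E_u^{-1}E_u'=u$ with $E_u(0)=e$. The \emph{parallel transport map}
\[ \Phi:V\to K,\qquad \Phi(u)=E_u(1), \]
is a Riemannian submersion. The group $\mathcal P$ of $H^1$-paths
$\gamma:[0,1]\to K$ acts on $V$ by the affine isometries
\[ \gamma\cdot u=\Ad_\gamma u-\gamma'\gamma^{-1}. \]
Since $E_{\gamma\cdot u}=\gamma(0)E_u\gamma^{-1}$, we have
\begin{equation}\label{equiv}
\Phi(\gamma\cdot u)=\gamma(0)\,\Phi(u)\,\gamma(1)^{-1},
\end{equation}
and the paths with $\gamma(0)=\gamma(1)=e$ act transitively on each fiber of
$\Phi$.

The distance from any $u\in V$ to the fiber $\Phi^{-1}(a)$ equals
$d(\Phi(u),a)$. Indeed, acting by the path $E_u$ we may assume $u=0$. For
$u'\in\Phi^{-1}(a)$, the norm $\|u'\|$ is at least the length of $E_{u'}$, hence
at least $d(e,a)$. Equality holds if $E_{u'}$ is a shortest geodesic.

\section{Discussion of the examples}\label{secex}

In this section $M=K/L$, $\fa$ and $X$ are as in Theorem~\ref{thirdthm}. We
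identify elements of $\fk$ with the Killing fields they induce on $M$.

\subsection{Presentation as Hilbert quotients}

\begin{prop}\label{hilbert}
The manifold $M_X$ is a Hilbert quotient, and the quotient map is a Riemannian
submersion.
\end{prop}

\begin{proof}
Let $\R^k\times L$ act on $K\times\R^k$ by
\[ (s,l)\cdot(a,y)=(\exp(s\cdot X)\,a\,l^{-1},\,y+s). \]
By Lemma~\ref{cheeger}(1), the quotient is $M_X$. Consider the group
\[ \Gamma=\{(\gamma,s)\in\mathcal P\times\R^k\;:\;
\gamma(0)=\exp(s\cdot X),\ \gamma(1)\in L\}. \]
It acts isometrically on the Hilbert space $V\oplus\R^k$ by
$(\gamma,s)\cdot(u,y)=(\gamma\cdot u,y+s)$. Since $K$ is connected, every pair
of endpoints is attained by a path. By \eqref{equiv} and the transitivity on
the fibers of $\Phi$, the orbits of $\Gamma$ are therefore exactly the fibers of
the composition
\[ V\oplus\R^k\xrightarrow{\ \Phi\times\mathrm{id}\ }K\times\R^k\longrightarrow M_X . \]
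This is a Riemannian submersion. By Subsection~\ref{transport}, the distance
between two of its fibers equals the distance between their images. Hence
$(V\oplus\R^k)/\Gamma$ is isometric to $M_X$.
\end{proof}

\subsection{Closed geodesics}
It is convenient to view the geodesic flow as a Hamiltonian flow on $T^*M$.

\begin{prop}\label{sparse}
Assume that $\exp\fa$ is not closed. Then there are finitely many non-zero
elements $Y_0,\ldots,Y_m\in\fk$ such that every periodic point $p\in T^*M$ of
the geodesic flow of $M_X$ satisfies $p(Y_j)=0$ for some $j$. In particular, the
periodic points form a nowhere dense set.
\end{prop}

\begin{proof}
Let $\Psi^0$ and $\Psi$ be the geodesic flows of $M$ and of $M_X$. The group $K$
acts on $T^*M$ with the moment map $\mu:T^*M\to\fk$ given by
$\langle\mu(p),Y\rangle=p(Y)$. The map $\mu$ is equivariant, and it is constant
along the orbits of $\Psi^0$. The functions $f_i(p)=p(X_i)$ Poisson commute with
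each other and with $|p|^2$. Writing $f=(f_1,\ldots,f_k)$, we deduce from
\eqref{cometric} that
\[ \Psi_t(p)=\exp\big(t\,f(p)\cdot X\big)\,\Psi^0_t(p). \]

Choose a maximal abelian subalgebra $\ft\supset\fa$, and let $\Lambda\subset\ft$
be the kernel of the exponential map. Let $\fa_0$ be the linear span of
$\fa\cap\Lambda$. The group $\exp\fa_0$ is compact, so $\fa_0\neq\fa$. Hence
there is a non-zero $c\in\R^k$ which is orthogonal to all $s\in\R^k$ with
$s\cdot X\in\fa_0$. Put $Y_0=c\cdot X$. Next, decompose
$\fk=\ft\oplus\fk_1\oplus\cdots\oplus\fk_m$ into $\ft$ and the two-dimensional
real root spaces, and choose a non-zero $Y_j\in\fk_j$ for $1\leq j\leq m$.

Suppose that $\Psi_\tau(p)=p$ for some $\tau>0$, and that $p(Y_j)\neq0$ for
$1\leq j\leq m$. Put $a=\exp(\tau f(p)\cdot X)$. Applying $\mu$ to the equation
$a\,\Psi^0_\tau(p)=p$, we get $\Ad_a\mu(p)=\mu(p)$. Now $\Ad_a$ fixes $\ft$ and
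acts on each plane $\fk_j$ as a rotation, and $\mu(p)$ has a non-zero component
in each of these planes. Therefore $\Ad_a$ is the identity and $a$ is central.
Since $K$ is semisimple, $a$ has finite order. Thus a positive multiple of
$f(p)\cdot X$ lies in $\fa\cap\Lambda$, and so
$p(Y_0)=\langle c,f(p)\rangle=0$.

Finally, the action is almost effective, so each Killing field $Y_j$ is non-zero
on a dense subset of $M$. Hence each set $\{p:p(Y_j)=0\}$ is closed and nowhere
dense in $T^*M$.
\end{proof}

\section{Main step}\label{secmain}

In this section $G$ is a compact connected Lie group with a bi-invariant metric
and Lie algebra $\fg$, and $P:G\to R$ is a Riemannian submersion.

\subsection{Horizontal vectors}
We identify $TG$ with $G\times\fg$ by left translations. The geodesic flow of
$G$ is then
\[ \varphi_t(g,v)=(g\exp(tv),v). \]
Let $\psi_t$ be the geodesic flow on $TR$. Denote by $\cH\subset TG$ the bundle
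of horizontal vectors, and by $\Pi:\cH\to TR$ the restriction of $dP$. Then
$\cH$ is a closed $\varphi$-invariant submanifold, $\Pi$ is a surjective
submersion, and $\Pi\circ\varphi_t=\psi_t\circ\Pi$.

The Liouville form $\theta$ on $TG$ is defined by
$\theta(\eta)=\langle w,d\pi(\eta)\rangle$ for $\eta\in T_wTG$, where $\pi$ is
the foot point projection. The Liouville form $\theta_R$ on $TR$ is defined in
the same way, and $d\theta_R$ is non-degenerate. For horizontal $w$ and
arbitrary $y$ at the same point we have
$\langle dP(w),dP(y)\rangle=\langle w,y\rangle$. Hence
\begin{equation}\label{liouville}
\Pi^*\theta_R=\theta|_{\cH}.
\end{equation}
Using left translations again, we write tangent vectors to $G\times\fg$ at
$(g,v)$ as pairs in $\fg\oplus\fg$. Then $\theta(y,u)=\langle v,y\rangle$, and
the Maurer--Cartan equation gives
\begin{equation}\label{dtheta}
d\theta\big((x,u'),(y,u)\big)=\langle u',y\rangle-\langle u,x\rangle-\langle v,[x,y]\rangle .
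\end{equation}

\subsection{A torus action}
We recall the construction of \cite{GS}; for the facts on adjoint orbits see
\cite[Chapter~3]{DK}. Fix a closed Weyl chamber $C$ in a maximal abelian
subalgebra of $\fg$. Every adjoint orbit meets $C$ exactly once, and this defines
a continuous map $\lambda:\fg\to C$. For $w=(g,v)$ we put
$\lambda(w)=\lambda(v)$.

Let $\sigma$ be an open face of $C$, of any dimension. All points of $\sigma$
have the same stabilizer $G_\sigma$ under the adjoint action. The map
$(hG_\sigma,x)\mapsto\Ad_hx$ is a diffeomorphism from $G/G_\sigma\times\sigma$
onto an embedded submanifold $\Sigma\subset\fg$. In particular, $\lambda$ is
smooth on $\Sigma$. Let $A$ be the identity component of the center of
$G_\sigma$. It is a torus, and $\sigma\subset\Lie(A)$. The formula
\[ a\cdot(g,v)=(g\,hah^{-1},v),\qquad\text{where } v=\Ad_h\lambda(v), \]
defines a smooth action of $A$ on $G\times\Sigma$ which preserves $\lambda$. We
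denote by $\xi_z$ the vector field on $G\times\Sigma$ induced by $z\in\Lie(A)$.

\begin{lem}\label{action}
For $w\in G\times\Sigma$, $z\in\Lie(A)$ and $\eta\in T_w(G\times\Sigma)$ we have
\begin{enumerate}
\item $\varphi_t(w)=\exp(t\lambda(w))\cdot w$;
\item $\theta(\xi_z(w))=\langle\lambda(w),z\rangle$;
\item $d\theta(\xi_z(w),\eta)=-\langle d\lambda(\eta),z\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=(g,v)$ and $v=\Ad_h\lambda(v)$, and put $z'=\Ad_hz$. Then
$\xi_z(w)=(z',0)$ and $[v,z']=0$. The first two claims are immediate. If
$\eta=(y,u)$, then $u$ is tangent to $\Sigma$, so
$u=[b,v]+\Ad_hd\lambda(\eta)$ for some $b\in\fg$. Since the inner product is
invariant, $\langle v,[z',y]\rangle=0$ and $\langle[b,v],z'\rangle=0$. Now
\eqref{dtheta} yields
$d\theta(\xi_z(w),\eta)=-\langle u,z'\rangle=-\langle d\lambda(\eta),z\rangle$.
\end{proof}

We call a subspace of $\Lie(A)$ \emph{rational} if it is the Lie algebra of a
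subtorus of $A$. There are countably many rational subspaces, and their
intersections are rational.

\subsection{Density of closed geodesics}

\begin{proof}[Proof of Theorem~\ref{secondthm}]
Let $O\subset TR$ be a non-empty open set disjoint from the zero section. We
have to find a periodic point of $\psi$ in $O$. We start with the open subset
$U=\Pi^{-1}(O)$ of $\cH$ and shrink it several times.

\smallskip
\emph{Step 1. The choice of a torus.}
Among the open faces of $C$ which meet $\lambda(U)$, let $\sigma$ have maximal
dimension. Any other face passing sufficiently close to a given point of
$\sigma$ has larger dimension. Hence $U\cap\lambda^{-1}(\sigma)$ is open in
$\cH$, and we may assume $U\subset G\times\Sigma$. Then $\lambda:U\to\Lie(A)$ is
smooth. After shrinking $U$, it has constant rank.

For a non-empty open $U'\subset U$, consider the smallest rational subspace
containing $\lambda(U')$. Replace $U$ by a set $U'$ for which this subspace has
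minimal dimension. Call the subspace $S$, and let $T=\exp S$. For every proper
rational subspace $S'\subset S$, the set $U\cap\lambda^{-1}(S')$ is then closed
and nowhere dense in $U$. Let $U_0$ be the complement in $U$ of the union of
these countably many sets. By Baire's theorem, $U_0$ is dense in $U$. For
$w\in U_0$, the one-parameter group $\exp(\R\lambda(w))$ is dense in $T$.

\smallskip
\emph{Step 2. The torus preserves horizontality.}
If $w\in U_0$, then $T\cdot w$ is the closure of the $\varphi$-orbit of $w$, by
Lemma~\ref{action}(1). Hence $T\cdot w\subset\cH$. By continuity, this holds for
all $w\in U$. Thus for every $w\in U$ we have a smooth map
\[ F_w:T\to TR,\qquad F_w(a)=\Pi(a\cdot w), \]
and $\xi_z(w)$ is tangent to $\cH$ for all $z\in S$. Let $Z_w\subset S$ be the
kernel of the differential of $F_w$ at the identity. In other words, $z\in Z_w$
if and only if $d\Pi(\xi_z(w))=0$.

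By \eqref{liouville} and Lemma~\ref{action}, for all $z\in S$ and
$\eta\in T_w\cH$ we have
\begin{align*}
\theta_R\big(d\Pi(\xi_z(w))\big)&=\langle\lambda(w),z\rangle,\\
d\theta_R\big(d\Pi(\xi_z(w)),d\Pi(\eta)\big)&=-\langle d\lambda(\eta),z\rangle .
\end{align*}
Recall that $d\Pi$ is surjective, that $d\theta_R$ is non-degenerate, and that
$\lambda(U)\subset S$. We conclude that
\begin{equation}\label{perp}
\lambda(w)\in S\cap Z_w^\perp\qquad\text{and}\qquad
d\lambda(T_w\cH)=S\cap Z_w^\perp .
\end{equation}
Since $\lambda$ has constant rank, the subspace $Z_w$ depends continuously on
$w\in U$.

\smallskip
\emph{Step 3. For $w\in U_0$, the subspace $Z_w$ is rational and $F_w$ is
constant on $\exp Z_w$.}
For every $a\in T$, the vector $a\cdot w$ is horizontal and
$\lambda(a\cdot w)=\lambda(w)$. Hence
\[ F_w\big(\exp(t\lambda(w))\,a\big)=\psi_t\big(F_w(a)\big). \]
Regard $z\in Z_w$ as an invariant vector field on $T$. Differentiating the last
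equation at $a=e$, we see that $dF_w(z)$ vanishes along $\exp(\R\lambda(w))$. By
density, it vanishes on all of $T$. Therefore $F_w$ is constant on $\exp Z_w$,
and hence on the closure of this group. The Lie algebra of the closure is thus
contained in $Z_w$. So $\exp Z_w$ is closed, as claimed.

\smallskip
\emph{Step 4. A periodic point.}
By Step 3, the set $U$ is covered by the meager set $U\setminus U_0$ and the
countably many relatively closed sets $\{w\in U:Z_w=Z\}$, where $Z$ is rational.
By Baire's theorem, one of the latter sets has interior points. Shrinking $U$
for the last time, we may assume that $Z_w=Z$ for all $w\in U$. Step 3 and the
density of $U_0$ give
\begin{equation}\label{trivial}
\Pi(\exp(z)\cdot w)=\Pi(w)\qquad\text{for all } z\in Z,\ w\in U .
\end{equation}
Moreover, by \eqref{perp}, the map $\lambda:U\to S\cap Z^\perp$ is a submersion,
so its image is open.

Let $\Lambda\subset S$ be the kernel of $\exp:S\to T$. The set $\mathbb Q\Lambda$
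is dense in $S$, so its orthogonal projection to $S\cap Z^\perp$ is dense and
meets $\lambda(U)$. Thus there are $w\in U$ and a positive integer $q$ such that
$q\lambda(w)=\ell+z$, with $\ell\in\Lambda$ and $z\in Z$. By
Lemma~\ref{action}(1) and \eqref{trivial},
\[ \psi_q(\Pi(w))=\Pi\big(\exp(\ell+z)\cdot w\big)=\Pi(\exp(z)\cdot w)=\Pi(w). \]
Hence $\Pi(w)\in O$ is the velocity vector of a closed geodesic.
\end{proof}

\begin{rem}
Smoothness of $P$ need not be assumed. A submetry between complete Riemannian
manifolds is a $C^1$ Riemannian submersion~\cite{BG}, and such a map is smooth
if the total space is compact and non-negatively curved \cite[Theorem~1.1]{LW}.
Thus our examples are not even bases of submetries from compact Lie groups with
bi-invariant metrics.
\end{rem}

\subsection{Strata of singular quotients}
If $\Gamma$ is an arbitrary closed group of isometries of $G$, then $G/\Gamma$ is
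stratified by Riemannian manifolds, the components of the sets of orbits of a
fixed isotropy type. The examples of Theorem~\ref{firstthm} do not occur among
these strata either:

\begin{cor}
Closed geodesics are dense in every compact stratum of $G/\Gamma$.
\end{cor}

\begin{proof}
Let $R$ be such a stratum and $H$ an isotropy group over it. Let $F^0$ be the set
of points whose isotropy group is $H$, and $N$ the normalizer of $H$ in $\Gamma$.
By \cite[Lemma~5.1]{GL}, the natural map from $F^0/N$ onto the set of orbits of
type $H$ is an injective local isometry. The group $N/H$ acts freely on $F^0$,
so any component $F$ of $F^0$ lying over $R$ maps to $R$ by a Riemannian
submersion. The set $F$ is open in the fixed point set of $H$, and it is closed
because $R$ is compact. Hence $F$ is a compact totally geodesic submanifold of
$G$, and so a compact symmetric space. As such, it is the base of a Riemannian
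submersion from a compact Lie group with a bi-invariant metric. We apply
Theorem~\ref{secondthm} to the composition of the two submersions.
\end{proof}

\section{Quotients of non-compact groups}\label{secnoncpt}

We need a well-known fact about Euclidean motions, whose proof we include.

\begin{lem}\label{affine}
Every connected Lie group acting isometrically on $\R^k$ has an orbit which is an
affine subspace.
\end{lem}

\begin{proof}
Let $\mathfrak e$ be the induced Lie algebra of Killing fields, and let
$W\subset\mathfrak e$ be the ideal of constant fields. The algebra
$\mathfrak e/W$ acts on $\R^k/W$. It embeds into $\mathfrak{so}(k)$, so it is
the sum of a compact semisimple algebra and its center. The zero set of the
semisimple part is a non-empty affine subspace, preserved by the center. A
Killing field on a Euclidean space is constant along, and tangent to, the affine
subspace on which its length is minimal. This subspace is preserved by all
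Killing fields commuting with the given one. Applying this successively to a
basis of the center, we find an orbit in $\R^k/W$ which is an affine subspace.
Its preimage in $\R^k$ is the required orbit.
\end{proof}

\begin{prop}\label{structure}
Let $R$ be as in Theorem~\ref{fourththm}. Then there are a biquotient $M=G/H$ and
commuting Killing fields $X_1,\ldots,X_k$ on $G$, all commuting with $H$, such
that $R$ is isometric to $M_X$.
\end{prop}

\begin{proof}
We pass to the universal covering of the given Lie group. It is a Riemannian
product $N=G\times\R^k$, where $G$ is compact, semisimple and simply connected
\cite[Section~7]{Mi}. We have $R=N/\Gamma$ for a closed group of isometries
$\Gamma$. By Lemma~\ref{smooth}, the projection $P:N\to R$ is a Riemannian
submersion, hence a fiber bundle. Its fibers are connected, because $R$ is simply
connected. We may therefore assume that $\Gamma$ is connected. Then $\Gamma$ lies
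in the product of the compact group $I=\mathrm{Isom}(G)^0$ and the group of
motions of $\R^k$.

By Lemma~\ref{affine}, some $\Gamma$-orbit in $\R^k$ is an affine subspace. The
distance to it descends to the compact space $R$, so it is bounded. Hence
$\Gamma$ acts transitively on $\R^k$.

A Levi subalgebra $\mathfrak s$ of $\Lie(\Gamma)$ embeds into
$\Lie(I)\oplus\mathfrak{so}(k)$. It therefore generates a compact subgroup, which
fixes a point of $\R^k$. We take this point as the origin. Its stabilizer
$\Gamma_0$ is compact, and it is connected since $\Gamma/\Gamma_0=\R^k$. Let $H$
be the image of $\Gamma_0$ in $I$. The submanifold $G\times\{0\}$ meets all
$\Gamma$-orbits, and it does so transversally. Hence $P_0:g\mapsto P(g,0)$ is a
submersion from $G$ onto $R$ whose fibers are the $H$-orbits. Let $M=G/H$ denote
the manifold $R$ with the metric for which $P_0$ is Riemannian.

The image $\fl$ of $\Lie(\Gamma)$ in $\Lie(I)$ is a compact Lie algebra, and its
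semisimple part is the image of $\mathfrak s$. Let $e_1,\ldots,e_k$ be an
orthonormal basis of $\R^k$. By transitivity, there is an element of
$\Lie(\Gamma)$ whose value at $0\in\R^k$ is $e_i$. Subtracting an element of
$\mathfrak s$, we can arrange that its image $X_i\in\fl$ is central. The fields
$X_i$ then commute with each other and with $H$, so they descend to $M$.

For a covector $p$ at $P(g,0)$, write $P^*p=(P_0^*p,\zeta)$ at $(g,0)$. This
covector annihilates the vertical vectors $(X_i,e_i)$, so $\zeta(e_i)=-p(X_i)$.
Therefore
\[ |p|_R^2=|P_0^*p|^2+|\zeta|^2=|p|_M^2+\sum_i p(X_i)^2, \]
which means that $R=M_X$.
\end{proof}

\section{Conclusion}\label{secend}

Theorem~\ref{secondthm} was established in Section~\ref{secmain}. It remains to
assemble the other three theorems.

We begin with Theorem~\ref{thirdthm}. By Proposition~\ref{hilbert}, $M_X$ is a
Hilbert quotient. Lemma~\ref{smooth} shows that (1) implies (2), and
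Theorem~\ref{secondthm} that (2) implies (3). By Proposition~\ref{sparse}, (3)
implies (4). If (4) holds, then $T=\exp\fa$ is a torus whose left action on $K$
commutes with the right action of $L$. So (1) follows from
Lemma~\ref{cheeger}(2).

To prove Theorem~\ref{firstthm}, let $M$ be a simply connected homogeneous space
of a compact connected Lie group, with $\dim M\geq3$. The quotient of $M$ by the
semisimple part of this group is a torus, over which $M$ fibers with connected
fibers. This torus must be a point. Thus we can write $M=K/L$, where $K$ is
semisimple and acts almost effectively. If $K$ has rank $1$, then $M=\bS^3$, and
we replace $K$ by $\SO4$. So we may assume that $K$ has rank at least $2$, and we
can choose $X\in\fk$ generating a non-closed one-parameter subgroup. Endow $M$
with a normal homogeneous metric. By Theorem~\ref{thirdthm} and
Proposition~\ref{hilbert}, the manifold $M_{\varepsilon X}$ has the required
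properties for every $\varepsilon>0$. Its metric converges smoothly to that of
$M$ as $\varepsilon\to0$. Taking $K=\SO{n+1}$ and $L=\SO n$ gives the statement
about spheres.

Finally, let $R$ be as in Theorem~\ref{fourththm}, and write $R=M_X$ with $M=G/H$
as in Proposition~\ref{structure}. The flows of $X_1,\ldots,X_k$ generate a
dense subgroup of a torus $T$ of isometries of $G$, and $T$ commutes with $H$.
Let $Y$ be a basis of $\Lie(T)$. By Lemma~\ref{cheeger}(2), the manifolds
$M_{(X,\varepsilon Y)}$ are biquotients, and their metrics converge smoothly to
that of $R$ as $\varepsilon\to0$.

The torus $T$ acts isometrically on $M$ and preserves the fields $X_i$, so it
acts isometrically on $R$. Assume that the isometry group of $R$ has rank at most
$1$. If $T$ acts trivially on $M$, then $R=M$. Otherwise $T$ acts through a
circle, and some circle subgroup $T'\subset T$ maps onto this circle. On $M$, all
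the $X_i$ are then constant multiples of one field induced by $\Lie(T')$. Hence
$R=M_{X'}$ for a suitable generator $X'$ of $\Lie(T')$, and $R$ is a biquotient
by Lemma~\ref{cheeger}(2). This proves Theorem~\ref{fourththm}.

\begin{thebibliography}{LPZ}

\bibitem[BG]{BG}
V.~N. Berestovskii and L.~Guijarro, \emph{A metric characterization of Riemannian
submersions}, Ann. Global Anal. Geom. \textbf{18} (2000), 577--588.

\bibitem[BJ]{BJ}
A.~V. Bolsinov and B.~Jovanovi\'c, \emph{Noncommutative integrability, moment map
and geodesic flows}, Ann. Global Anal. Geom. \textbf{23} (2003), 305--322.

\bibitem[Ch]{Ch}
J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature},
J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem[DK]{DK}
J.~J. Duistermaat and J.~A.~C. Kolk, \emph{Lie groups}, Universitext, Springer,
Berlin, 2000.

\bibitem[GL]{GL}
C.~Gorodski and A.~Lytchak, \emph{Isometric actions on spheres with an orbifold
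quotient}, Math. Ann. \textbf{365} (2016), 1041--1067; arXiv:1407.5863.

\bibitem[GS]{GS}
V.~Guillemin and S.~Sternberg, \emph{The Gelfand--Cetlin system and quantization
of the complex flag manifolds}, J. Funct. Anal. \textbf{52} (1983), 106--128.

\bibitem[Ka]{Ka}
A.~B. Katok, \emph{Ergodic perturbations of degenerate integrable Hamiltonian
systems}, Math. USSR Izv. \textbf{7} (1973), 535--571.

\bibitem[LPZ]{LPZ}
N.~Lebedeva, A.~Petrunin and V.~Zolotov, \emph{Bipolar comparison},
Geom. Funct. Anal. \textbf{29} (2019), 258--282.

\bibitem[LW]{LW}
A.~Lytchak and B.~Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem[Mi]{Mi}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups},
Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[PS]{PS}
G.~P. Paternain and R.~J. Spatzier, \emph{New examples of manifolds with
completely integrable geodesic flows}, Adv. Math. \textbf{108} (1994), 346--366.

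\bibitem[Pe]{Pe}
A.~Petrunin, \emph{A gallery of open problems in geometry that keep me puzzled
and amused}, arXiv:2510.11908.

\bibitem[TT]{TT}
C.-L. Terng and G.~Thorbergsson, \emph{Submanifold geometry in symmetric spaces},
J. Differential Geom. \textbf{42} (1995), 665--718.

\bibitem[Th]{Th}
A.~Thimm, \emph{Integrable geodesic flows on homogeneous spaces},
Ergodic Theory Dynam. Systems \textbf{1} (1981), 495--517.

\bibitem[We]{We}
A.~Weinstein, \emph{Sur la non-densit\'e des g\'eod\'esiques ferm\'ees},
C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 504.

\bibitem[Zi]{Zi}
W.~Ziller, \emph{Geometry of the Katok examples},
Ergodic Theory Dynam. Systems \textbf{3} (1983), 135--157.

\end{thebibliography}

\end{document}
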